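\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pgfprec}{\preceq_{\mathrm{pgf}}}
\newcommand{\icvprec}{\preceq_{\mathrm{icv}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Sampling with replacement and the frog model comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frog model, increasing concave order, probability generating function order}
\subjclass[2020]{60K35, 60E15}

\begin{abstract}
In the \emph{frog model}, particles sleep on the vertices of a graph until a moving particle wakes them. Johnson and Junge showed that a large class of statistics of this model respect the increasing concave and probability generating function orders on the initial particle counts.

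We give a short, elementary proof of their theorem. The original argument relies on multilinear interpolation, the multivariate Fa\`a di Bruno formula, and the representation theorems of Hausdorff and Bernstein. Ours replaces all of these with inclusion--exclusion and sampling with replacement from a finite pool of particles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a countable vertex set $G$ with a root. A \emph{frog model} on $G$ is a pair $(\eta,S)$, where $\eta(v)\in\{0,1,\ldots\}$ is the number of frogs initially asleep at the nonroot vertex $v$, and $S(v,i)$, for $i\geq 1$, is a path starting at $v$. A single frog begins awake at the root. The first time that an awake frog reaches $v$, the frogs there wake up, and the $i$th of them sets off along $S(v,i)$.

Johnson and Junge \cite{JJ} proved a theorem that compares frog models with different laws for $\eta$, even when neither law dominates the other in the usual sense. It applies to the number of visits to the root and to the number of sites visited. In this way it carries recurrence from Poisson to deterministic frog counts, and it orders the limiting shapes on $\mathbb{Z}^d$. It has since been used in the study of cover times on trees \cite{HJJ}. Johnson and Rolla \cite{JR} showed that the mean number of frogs per site does not determine recurrence, so comparing means alone is not enough. The purpose of this note is to give a simpler proof of the comparison theorem.

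\subsection*{Statement of main theorem}

Let $X$ and $Y$ be random elements of $[0,\infty]$. The \emph{increasing concave (icv) order} and the \emph{probability generating function (pgf) order} are given by
\begin{align*}
  X\icvprec Y &\iff \E\varphi(X)\leq\E\varphi(Y)
     \text{ for all bounded increasing concave $\varphi\colon[0,\infty)\to\mathbb{R}$},\\
  X\pgfprec Y &\iff \E t^X\geq \E t^Y \text{ for all $t\in(0,1)$}.
\end{align*}
Each test function is extended to $\infty$ by its limit, and ``increasing'' is always meant in the weak sense.

A \emph{statistic} is a measurable function $f$ from frog models to $[0,\infty]$. Given a path $P$ starting at $v$, we form $\sigma_P(\eta,S)$ by placing one more frog at $v$ and assigning it the path $P$, and we set $\Delta_Pf=f\circ\sigma_P-f$. As in \cite{JJ}, where a frog model is identified with a point configuration on the space of paths (see Remark~2 there), a statistic does not depend on how the frogs at a vertex are numbered. Thus the order in which frogs are added is immaterial. We show in the appendix that the theorem is false without this convention.

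\begin{define}[{\cite[Definition~1]{JJ}}]\label{def:stat}
Consider the following conditions on a statistic $f$, each required for every $(\eta,S)$ and all paths $P^1,P^2,\ldots$ with a common starting vertex.
\begin{enumerate}[label=(\roman*)]
  \item\label{c:sign} $(-1)^m\Delta_{P^1}\cdots\Delta_{P^m}f(\eta,S)\leq 0$, provided that all the values of $f$ involved are finite.
  \item\label{c:up} $f(\eta,S)=\infty$ implies $f(\sigma_{P^1}(\eta,S))=\infty$.
  \item\label{c:down} $f(\sigma_{P^1}\sigma_{P^2}(\eta,S))=\infty$ implies that $f(\sigma_{P^1}(\eta,S))=\infty$ or $f(\sigma_{P^2}(\eta,S))=\infty$.
\end{enumerate}
An \emph{icv statistic} satisfies these with $m\in\{1,2\}$ in \ref{c:sign}, and a \emph{pgf statistic} satisfies them with every $m\geq 1$. A statistic is \emph{continuous} if $f(\eta_k,S)\nearrow f(\eta,S)$ whenever $\eta_k\nearrow\eta$ pointwise.
\end{define}

\begin{thm}[{\cite[Theorem~3]{JJ}}]\label{thm:main}
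Let all of the counts $\eta(v)$, $\eta'(v)$ and paths $S(v,i)$ be independent, with the law of $S(v,i)$ depending only on $v$.
\begin{enumerate}[label=(\alph*)]
  \item\label{main:icv} Suppose that $\eta(v)\icvprec\eta'(v)$ at each $v$. Then every continuous icv statistic $f$ satisfies $f(\eta,S)\icvprec f(\eta',S)$.
  \item\label{main:pgf} Suppose that $\eta(v)\pgfprec\eta'(v)$ at each $v$. Then every continuous pgf statistic $f$ satisfies $f(\eta,S)\pgfprec f(\eta',S)$.
\end{enumerate}
\end{thm}

The substantial part is \ref{main:pgf}, and the idea of our proof is as follows. Rather than give a vertex $X$ fresh frogs, prepare a pool of $n$ frogs and draw from it $X$ times with replacement, keeping one copy of each frog drawn. The chance that the draws miss a given subset $B$ of the pool is $\E(1-|B|/n)^X$, a value of the generating function of $X$. For a pgf statistic $f$, inclusion--exclusion shows that $t^f$ is a nonnegative combination of the indicators of these events. The desired inequality then holds term by term. When $n$ is large, it is unlikely that any frog is drawn twice, and we recover the original model.

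\subsection*{Earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It first shows that the two classes of statistics are closed under suitable compositions \cite[Proposition~16]{JJ}. This is done by interpolating with a multilinear polynomial, controlling the signs of its derivatives on the unit cube, and applying the multivariate Fa\`a di Bruno formula. It then deduces that $\E t^f$ is a completely monotone sequence in the number of frogs at one vertex. Finally, it uses Hausdorff's moment theorem and Bernstein's theorem to show that such sequences are valid test functions for the pgf order \cite[Proposition~14]{JJ}. None of these steps appears in our proof of \ref{main:pgf}. We do keep from \cite{JJ} the reduction to a single vertex and the plan for \ref{main:icv}, where a direct inequality between four numbers takes the place of the composition result.

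Our ingredients are classical, and our contribution is to combine them so that they apply directly to the definition of the pgf order. The expansion \eqref{eq:expansion} below is the finite case of Choquet's representation of completely alternating set functions \cite{Choquet}; see also \cite[Theorem~1.1]{CH}. Exponentiating such functions is familiar from the theory of infinitely divisible random sets \cite{Matheron}, and more general composition results can be found in \cite{Ressel}. Comparing sampling with and without replacement is the device used by Diaconis and Freedman for the finite de Finetti theorem \cite{DF}. Reading a generating function as the chance of missing a set is the thinning interpretation that \cite{JJ} credits to Pemantle. We prove everything that we use from these sources.

Two later comparison results are close in spirit, though neither covers Theorem~\ref{thm:main}. Hutchcroft \cite[Lemma~2.1]{Hutchcroft} proves an analogue of \ref{main:pgf} for local times of branching random walk, using the branching recursion. M\"onch and Klippel \cite[Theorem~B]{MK} compare reachability and survival probabilities in activation processes through the chance that the range of each source hits a set.

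\section{Background material on set functions}\label{sec:background}

We first restate Definition~\ref{def:stat} for a finite pool of frogs. Write $[n]=\{1,\ldots,n\}$. Fix an icv or pgf statistic $f$, a frog model $(\eta,S)$, and paths $P^1,\ldots,P^n$ starting at one vertex. For $U\subseteq[n]$, let $\sigma_U(\eta,S)$ be the result of adding the frogs $P^i$, $i\in U$, and put
\begin{align}\label{eq:F}
  F(U)=f(\sigma_U(\eta,S)).
\end{align}
Applying the definition to the models $\sigma_W(\eta,S)$, $W\subseteq[n]$, gives three properties.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F:mono} $F$ is increasing with respect to inclusion.
  \item\label{F:inf} If $F(U)=\infty$ and $i,j\in U$ are distinct, then $F(U\setminus\{i\})=\infty$ or $F(U\setminus\{j\})=\infty$.
  \item\label{F:sign} If $A$ and $W$ are disjoint and $F(W\cup A)<\infty$, then
  \[
    \sum_{B\subseteq A}(-1)^{|B|}F(W\cup B)\leq 0.
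  \]
  Here $|A|\in\{1,2\}$ for an icv statistic, and $A$ is any nonempty set for a pgf statistic.
\end{enumerate}
Indeed, \ref{F:mono} follows from \ref{c:up} and the case $m=1$ of \ref{c:sign}, property \ref{F:inf} is \ref{c:down}, and \ref{F:sign} is \ref{c:sign} with the differences multiplied out.

We also recall inclusion--exclusion. For any real function $g$ on the subsets of a finite set $W$,
\begin{align}\label{eq:IE}
  g(W)=\sum_{A\subseteq W}\;\sum_{B\subseteq A}(-1)^{|B|}g(A\setminus B),
\end{align}
because the coefficient of $g(C)$ on the right is $\sum_{B\subseteq W\setminus C}(-1)^{|B|}=\1\{C=W\}$.

\section{Proof of the comparison theorem}\label{sec:proof}

For $B,U\subseteq[n]$, let $\chi_B(U)=\1\{U\cap B=\emptyset\}$. Note that $\chi_\emptyset=1$ and $\chi_A\chi_B=\chi_{A\cup B}$. Our first lemma is deterministic.

\begin{lemma}\label{lem:positive}
Let $f$ be a pgf statistic, let $F$ be given by \eqref{eq:F}, and let $t\in(0,1)$. Then $t^F=\sum_{B\subseteq[n]}w_B\chi_B$ for some numbers $w_B\geq 0$.
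\end{lemma}

\begin{proof}
If $F(\emptyset)=\infty$, then $t^F=0$ by \ref{F:mono}. Otherwise, let $L=\{i\colon F(\{i\})<\infty\}$. Then $F(U)=\infty$ for $U\not\subseteq L$ by \ref{F:mono}, while $F(U)<\infty$ for $U\subseteq L$ by \ref{F:inf} and induction on $|U|$.

For $U\subseteq L$, apply \eqref{eq:IE} with $g(C)=F(L\setminus C)$ and $W=L\setminus U$ to get
\begin{align}\label{eq:expansion}
  F(U)=F(L)-\sum_{\emptyset\neq A\subseteq L}c_A\chi_A(U),
  \quad\text{where}\quad
  c_A=-\sum_{B\subseteq A}(-1)^{|B|}F\bigl((L\setminus A)\cup B\bigr).
\end{align}
Since $\chi_A$ takes only the values $0$ and $1$, it follows that
\[
  t^{F(U)}=t^{F(L)}\,\chi_{[n]\setminus L}(U)
     \prod_{\emptyset\neq A\subseteq L}\Bigl(1+\bigl(t^{-c_A}-1\bigr)\chi_A(U)\Bigr).
\]
This also holds for $U\not\subseteq L$, when both sides vanish. By \ref{F:sign} we have $c_A\geq 0$, and so $t^{-c_A}-1\geq 0$. Multiplying out the product proves the lemma.
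\end{proof}

Next we change the number of frogs at one vertex.

\begin{lemma}\label{lem:one}
Let $S$ be as in Theorem~\ref{thm:main}, and let $\xi$ be a random configuration of frog counts independent of $S$. Fix a nonroot vertex $v$, and write $\xi_k$ for $\xi$ with its value at $v$ reset to $k$. Let $X$ and $Y$ be random nonnegative integers independent of $(\xi_0,S)$.
\begin{enumerate}[label=(\alph*)]
  \item\label{one:icv} If $X\icvprec Y$, then $f(\xi_X,S)\icvprec f(\xi_Y,S)$ for every icv statistic $f$.
  \item\label{one:pgf} If $X\pgfprec Y$, then $f(\xi_X,S)\pgfprec f(\xi_Y,S)$ for every pgf statistic $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a test function $\varphi$, which is bounded, increasing and concave in \ref{one:icv} and is $\varphi(x)=t^x$ in \ref{one:pgf}. Let $h(k)=\E\varphi(f(\xi_k,S))$. By independence, the quantities to be compared are $\E h(X)$ and $\E h(Y)$.

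Take a pool $P^1,\ldots,P^n$ of i.i.d.\ copies of $S(v,1)$, independent of everything else, and let $F(U)=f(\sigma_U(\xi_0,S))$. For each fixed $U\subseteq[n]$, the model $\sigma_U(\xi_0,S)$ has the law of $(\xi_{|U|},S)$. Hence
\begin{align}\label{eq:h}
  \E\varphi(F(U))=h(|U|).
\end{align}

\ref{one:icv} Given $k\geq 0$, take $n=k+2$ and set
\[
  a=F([k]),\quad b=F([k+1]),\quad c=F([k]\cup\{k+2\}),\quad d=F([k+2]).
\]
Both $b$ and $c$ lie in $[a,d]$ by \ref{F:mono}. We claim that $\varphi(a)+\varphi(d)\leq\varphi(b)+\varphi(c)$. If $d=\infty$, then one of $b,c$ equals $d$ by \ref{F:inf}, and the claim holds because $\varphi$ is increasing. If $d<\infty$, then $d\leq c+(b-a)$ by \ref{F:sign}, and monotonicity followed by concavity gives
\[
  \varphi(d)-\varphi(c)\leq\varphi\bigl(c+(b-a)\bigr)-\varphi(c)\leq\varphi(b)-\varphi(a).
\]
Taking expectations with \eqref{eq:h}, we obtain $h(k)+h(k+2)\leq 2h(k+1)$ from the claim and $h(k)\leq h(k+1)$ from $a\leq b$. The piecewise linear extension of $h$ to $[0,\infty)$ is thus bounded, increasing and concave, and so $\E h(X)\leq \E h(Y)$.

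\ref{one:pgf} Let $J_1,J_2,\ldots$ be i.i.d.\ uniform on $[n]$ and independent of everything else, and let $U_k=\{J_1,\ldots,J_k\}$. The inequality $\E s^X\geq\E s^Y$ extends by continuity to all $s\in[0,1]$, with $0^0=1$. Therefore, for each $B\subseteq[n]$,
\[
  \E\chi_B(U_X)=\E\bigl(1-|B|/n\bigr)^X\geq\E\bigl(1-|B|/n\bigr)^Y=\E\chi_B(U_Y).
\]
As $U_X$ and $U_Y$ are independent of $F$, Lemma~\ref{lem:positive} gives $\E[t^{F(U_X)}\mid F]\geq\E[t^{F(U_Y)}\mid F]$. Taking expectations and applying \eqref{eq:h},
\begin{align}\label{eq:pool}
  \E h(|U_X|)\geq\E h(|U_Y|).
\end{align}
Two given draws coincide with probability $1/n$, so $\P[|U_X|\neq X]\leq\E\min(1,X^2/n)$. This tends to $0$ as $n\to\infty$ by bounded convergence, and likewise for $Y$. Since $h$ is bounded and does not depend on $n$, the limit of \eqref{eq:pool} is $\E h(X)\geq\E h(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
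Write $\preceq$ for the order in question. Choose finite sets $G_m\nearrow G$, and let $\eta_m$ and $\eta'_m$ agree with $\eta$ and $\eta'$ on $G_m$ and vanish elsewhere. Turn $\eta_m$ into $\eta'_m$ one vertex at a time. Lemma~\ref{lem:one} applies to the step at $v$ with $X=\eta(v)$ and $Y=\eta'(v)$, and so
\[
  f(\eta_m,S)\preceq f(\eta'_m,S).
\]
Because $f$ is continuous, the two sides increase to $f(\eta,S)$ and $f(\eta',S)$ as $m\to\infty$. The test functions of either order are bounded and continuous on $(0,\infty]$, and hence they preserve limits of increasing sequences in $[0,\infty]$. Bounded convergence now gives $f(\eta,S)\preceq f(\eta',S)$.
\end{proof}

\begin{remark}
The proof also works if one allows infinitely many frogs at a vertex. Continuity of $f$ then gives $h(\infty)=\lim_{k\to\infty}h(k)$ in Lemma~\ref{lem:one}, which is all that part~\ref{one:icv} needs. In part~\ref{one:pgf}, inequality \eqref{eq:pool} holds as before, reading $1^\infty=1$ and $s^\infty=0$ for $s<1$. On the event $X=\infty$ we have $|U_X|=n$ almost surely, and $h(n)\to h(\infty)$. The same is true for $Y$, so the passage to the limit goes through.
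\end{remark}

\section*{Appendix}

This appendix is not needed for the proof. It shows that Theorem~\ref{thm:main}\ref{main:pgf} fails for functionals that can see the numbering of the frogs, so that the convention recalled before Definition~\ref{def:stat} is a necessary part of the statement.

Take a nonroot vertex $v$ and a set $\Gamma$ of paths with $\P[S(v,1)\in\Gamma]=1/4$. For $M>1$, let
\[
  f(\eta,S)=\sum_{i=1}^{\eta(v)}M^{5-2i}\,\1\{S(v,i)\in\Gamma\}.
\]
This functional is finite and continuous, and it ignores frogs added away from $v$. For paths starting at $v$, induction on $m$ gives
\[
  (-1)^m\Delta_{P^1}\cdots\Delta_{P^m}f(\eta,S)
    =-M^{3-2\eta(v)}\bigl(1-M^{-2}\bigr)^{m-1}\1\{P^m\in\Gamma\}\leq 0.
\]
Thus \ref{c:sign}--\ref{c:down} hold for every $m$. Let $\eta(v)$ equal $0$ or $2$ with probabilities $1/4$ and $3/4$, let $\eta'(v)$ equal $1$ or $3$ with probabilities $3/4$ and $1/4$, and let all other counts be zero. Then $\E s^{\eta(v)}-\E s^{\eta'(v)}=(1-s)^3/4$, so $\eta(v)\pgfprec\eta'(v)$.

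Fix $t\in(0,1)$. With $k$ frogs at $v$, the mean of $t^f$ is $\prod_{i=1}^k\bigl(\frac34+\frac14t^{M^{5-2i}}\bigr)$. As $M\to\infty$, this tends to $1,\frac34,\frac9{16},\frac9{16}$ for $k=0,1,2,3$. Hence $\E t^{f(\eta,S)}\to\frac{43}{64}$ and $\E t^{f(\eta',S)}\to\frac{45}{64}$, and the relation $f(\eta,S)\pgfprec f(\eta',S)$ fails for large $M$.

\end{document}
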